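\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rho}{\mathsf P}
\newcommand{\fr}{\mathfrak}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Weyl structures and distinguished scales beyond path geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 53C15; secondary: 53B15, 58A20}
\keywords{Weyl structure, distinguished scale, geometry of systems of PDE, path geometry, parabolic geometry}

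\begin{document}
\begin{abstract}
\v Cap and Guo associated to each scale on a path geometry a linear connection and a splitting of the tangent bundle, and they found a subclass of distinguished scales that always exist locally. We extend both results from systems of second order ODE to systems of any order $\geq2$, in any number of independent and dependent variables, that are solved for all highest derivatives. No compatibility conditions are imposed, and the vertical distribution need not be involutive. Its involutivity turns out to be equivalent to local existence of distinguished scales.

We also show that distinguished scales are not special to path geometries among parabolic geometries. For split simple Lie algebras, path geometries are the only type for which they come from closed one-forms. With closed forms of higher degree, they exist for second order systems of PDE, for a family that includes contact path geometries and third order ODE, and on a correspondence space over every regular geometry defined by a maximal parabolic in rank at least two.
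\end{abstract}
\maketitle

\section{Introduction}

The geometric study of differential equations that are solved for all their highest derivatives goes back to the work of J.~Douglas on paths and on $K$-spreads \cite{Douglas}. Such a system defines a distribution $E$ on a space of jets, which is transversal to the vertical distribution. For systems of second order ODE, the resulting structure is a path geometry. Second order systems give rise to parabolic geometries, see \cite{Book}. Most systems of higher order do not, although Cartan connections are available for them, see \cite{DKM}.

For path geometries, A.~\v Cap and Z.~Guo recently gave an elementary description of the Weyl structures from the general theory of \cite{Weyl}. Theorem 2.3 of \cite{CG} states that a nowhere vanishing section of the line bundle $E$, called a scale, determines a unique linear connection and a unique splitting of the tangent bundle that satisfy explicit conditions on the torsion. Theorem 3.4 of \cite{CG} states that locally there are distinguished scales, for which a certain one-form is closed and further components of torsion and curvature vanish. The authors point out that no analog of this subclass is known for other parabolic geometries.

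In Section \ref{2}, we extend the first theorem to systems of order $k+1\geq 2$ for $n$ functions of $m$ variables. A scale is now a volume element on $E$, and the result of \cite{CG} is the case $m=k=1$ of Theorem \ref{thm:main}. The proof follows the method of N.~Tanaka and T.~Morimoto \cite{Tanaka,Morimoto} of normalizing one homogeneity at a time. That method leads one to expect some canonical connection. What we provide is an explicit normalization for all $(m,n,k)$ that contains the one of \cite{CG} and is compatible with distinguished scales.

Several related constructions should be mentioned. For $m=1$ and any $k$, Jakubczyk and Kry\'nski \cite{JK} associated a canonical connection to a vector field spanning $E$ by a different method. For $m=k=1$ and a fixed time variable, there is the connection of Massa and Pagani \cite{MP}. For second order PDE, Saunders, Rossi and Prince \cite{SRP} obtained splittings from auxiliary data on the space of independent variables. For parabolic contact structures, which include the case $n=k=1$, Aldape \cite{Aldape} has computed Weyl structures, using contact forms as scales.

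In Section \ref{3}, we extend the second theorem. A scale determines a decomposable $m$-form, and we call it distinguished if this form is closed. Theorem \ref{thm:dist} characterizes these scales by their torsion, describes all of them locally, and gives a necessary and sufficient condition for their existence. Sections \ref{2} and \ref{3} use only elementary tools.

In Section \ref{4}, we use the general theory to address the remark of \cite{CG} on other parabolic geometries. Proposition \ref{prop:one} confirms it for forms of degree one. Theorem \ref{thm:par} shows that in higher degree there are three infinite families of analogs, which involve every split simple Lie algebra of rank at least two. The role of leaf spaces there is inspired by the relative BGG theory of \cite{Rel,CGW}.

\section{Systems of differential equations and Weyl structures}\label{2}

\subsection{Generalized systems}
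Fix $m,n,k\geq 1$ and consider a system
\begin{equation}\label{pde}
\partial^Iu^a=f^a_I(t,u,\partial u,\dots,\partial^ku),\qquad |I|=k+1,\quad a=1,\dots,n,
\end{equation}
for functions of $t=(t^1,\dots,t^m)$. The space of $k$-jets has coordinates $t^i$ and $u^a_I$ with $|I|\leq k$. The total derivatives determined by \eqref{pde} span a distribution $E$ of rank $m$. The fields $\partial/\partial u^a_I$ with $|I|\geq j$ span a distribution $F_j$. These data satisfy the following axioms, whether or not \eqref{pde} is compatible.

\begin{definition}\label{def:sys}
Let $E$ and $F_1\supset\dots\supset F_k\supset F_{k+1}=0$ be distributions on a manifold $M$ with $E\cap F_1=0$. Put $C_j:=E\oplus F_j$ for $j\geq1$, $C_0:=TM$ and $W:=C_0/C_1$. These data form a \emph{generalized system of type $(m,n,k)$} if $E$ has rank $m$, $W$ has rank $n$, and the following hold for $1\leq j\leq k$.
\begin{itemize}
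\item[(a)] $[E,E]\subset C_k$, $[F_j,F_j]\subset C_j$ and $[E,F_j]\subset C_{j-1}$.
\item[(b)] The Lie bracket induces bundle maps $E\otimes C_j/C_{j+1}\to C_{j-1}/C_j$, and their iteration $C_j/C_{j+1}\to\otimes^jE^*\otimes W$ is an isomorphism onto $S^jE^*\otimes W$.
\end{itemize}
We write $F:=F_1$ and $V:=F_k$.
\end{definition}

\begin{remark}
For $m=k=1$ and involutive $V$, this is a path geometry. The five-dimensional structures with non-involutive $V$, which are set aside in Remark 2.2 of \cite{CG}, are included as well. For $n=k=1$, we get all Legendrean contact structures, with neither subbundle assumed to be involutive.
\end{remark}

For $j\geq0$, put $S_j:=S^jE^*\otimes W$. We view a symmetric $j$-linear map $T$ as the $W$-valued polynomial $T(x,\dots,x)/j!$ on the fibers of $E$. The maps in (b) then become the directional derivatives $\xi\otimes w\mapsto\partial_\xi w$. We denote a local frame of $E$ by $e_i$ and the dual frame by $x^i$, so that the $x^i$ are linear polynomials. We put $\partial_i:=\partial_{e_i}$ and sum over repeated indices.

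\subsection{The Weyl structure of a scale}
A \emph{scale} is a nowhere vanishing local section $\Omega_0$ of $\Lambda^mE^*$. A \emph{splitting} is a decomposition $TM=E\oplus W_0\oplus\dots\oplus W_k$ such that $F_j=W_j\oplus\dots\oplus W_k$ for $j\geq1$. It identifies $W_j$ with $S_j$, and we put $\cN:=W_0\oplus F$.

Given a splitting and a linear connection with torsion $\tau$, let $\tau_E$ and $\tau_j$ be the components of $\tau$ in $E$ and in $W_j$. Define $\mu\in\Gamma(\cN^*)$ and, for $0\leq j\leq l\leq k$, maps $B_{jl}:S_j\to S_{l+1}$ by
\[
\mu(w):=\tfrac1m x^i\big(\tau_E(e_i,w)\big),\qquad B_{jl}(w):=x^i\,\tau_l(e_i,w).
\]
The second formula uses the product of polynomials. We encode $B_{kk}$ by the $\fr{gl}(W)$-valued polynomial $\beta$ on $E\oplus E^*$ given by $\beta(x,y)z:=(B_{kk}(y^kz))(x)$ for $z\in W$. Contraction of this tensor corresponds to $\Delta:=\partial^2/\partial x^i\partial y_i$. Our first main result is the following.

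\begin{theorem}\label{thm:main}
Let $\Omega_0$ be a scale for a generalized system of any type $(m,n,k)$. On the domain of $\Omega_0$, there is a unique pair consisting of a splitting and a linear connection $\nabla$ with the following properties.
\begin{itemize}
\item[(i)] The subbundles $E,W_0,\dots,W_k$ are parallel, and $\nabla\Omega_0=0$.
\item[(ii)] The maps $E\otimes W_j\to W_{j-1}$ given by $\xi\otimes w\mapsto\partial_\xi w$ are parallel.
\item[(iii)] For $\xi\in E$, $w\in\cN$ and $z,z'\in W_0$, the torsion satisfies
\begin{gather}
\tau_E(E,E)=0,\qquad \tau_E(\xi,w)=\mu(w)\xi,\qquad \mu|_{W_1}=0,\tag{T1}\\
B_{jl}=0\ \text{ for }0\leq j\leq l<k,\qquad \Delta^k\beta=0,\qquad \tr_W\Delta^{k-1}\beta=0,\tag{T2}\\
\tau_0(F,W_0)=0,\tag{T3}\\
2\,\partial_i\tau_1(x^iz,z')=\mu(z)z'.\tag{T4}
\end{gather}
\end{itemize}
\end{theorem}

We call this pair the \emph{Weyl structure} of $\Omega_0$.

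\begin{remark}\label{rem:main}
(1) Let $m=k=1$, put $H=E\oplus V$, and let $\xi_0\in\Gamma(E)$ be dual to $\Omega_0$. Then (T1)--(T3) say exactly that $\tau(E,V)\subset W_0$ and $\tau(H,W_0)\subset H$. For $\eta\in V$ and $z=\partial_{\xi_0}\eta$, condition (T4) reads $2\partial_{\xi_0}\tau_1(\eta,z')=\mu(z)z'$. These are the conditions of Theorem 2.3 of \cite{CG}, so we recover that theorem with the same connection.

(2) By uniqueness, the construction commutes with local isomorphisms of generalized systems. In particular, it commutes with point transformations of \eqref{pde}.
\end{remark}

We divide the proof into two propositions. The first describes how the torsion depends on the choices, and the second is purely algebraic. We may assume that $\Omega_0$ is globally defined. Put $\cS:=S_0\oplus\dots\oplus S_k$ and $\mathbb T:=E\oplus\cS$, and view a splitting as an isomorphism $\sigma:\mathbb T\to TM$. A pair satisfying (i) and (ii) will be called \emph{adapted}. It amounts to a splitting together with connections on $E$ and $W$ such that $\Omega_0$ is parallel. Adapted pairs exist by a partition of unity.

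Starting from one adapted pair $(\sigma,\nabla)$, we obtain each adapted pair exactly once as $(\sigma\circ(\id+\phi),\nabla+A)$. Here $\phi$ and $A=(A^E,A^W)$ are arbitrary sections of the two summands of
\[
\mathcal U:=\Big(\Hom(S_0,E)\oplus\bigoplus_{j<l\leq k}\Hom(S_j,S_l)\Big)\oplus\Big(\mathbb T^*\otimes\big(\fr{sl}(E)\oplus\fr{gl}(W)\big)\Big),
\]
and we use $\sigma$ to view the one-form $A$ as a map on $\mathbb T$.

Give $E$ weight $1$ and $S_j$ weight $k+1-j$. The \emph{homogeneity} of a component of a multilinear map is the sum of the weights of its arguments minus the weight of its value. Values in $\fr{sl}(E)\oplus\fr{gl}(W)$ have weight zero. Thus $\mathcal U$ lies in positive homogeneity. Let $\{\ ,\ \}$ be the skew bracket on $\mathbb T$ given by $\{\xi,w\}=\partial_\xi w$ and $\{E,E\}=\{\cS,\cS\}=0$. We always view the torsion of an adapted pair as a section of $\Lambda^2\mathbb T^*\otimes\mathbb T$, using the splitting of that pair.

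\begin{proposition}\label{prop:change}
The torsion of an adapted pair is $-\{\ ,\ \}$ plus terms of positive homogeneity. Suppose the pair is changed by $(\phi,A)$ of homogeneity $\geq h$. Then the torsion is unchanged in homogeneities $<h$. In homogeneity $h$, it changes by the corresponding component of
\[
\delta(\phi,A)(X,Y):=A(X)Y-A(Y)X-\{\phi X,Y\}-\{X,\phi Y\}+\phi\{X,Y\}.
\]
\end{proposition}
\begin{proof}
The derivative terms in the torsion have positive homogeneity, since $\nabla$ preserves weights. The first claim therefore follows from Definition \ref{def:sys}. For the second, put $g:=\id+\phi$ and identify $TM$ with $\mathbb T$ via $\sigma$. The new torsion is
\[
\hat\tau(X,Y)=(\nabla+A)_{gX}Y-(\nabla+A)_{gY}X-g^{-1}[gX,gY].
\]
Inserting $[gX,gY]=\nabla_{gX}(gY)-\nabla_{gY}(gX)-\tau(gX,gY)$ gives
\[
\hat\tau(X,Y)=g^{-1}\big(\tau(gX,gY)-(\nabla_{gX}\phi)Y+(\nabla_{gY}\phi)X\big)+A(gX)Y-A(gY)X.
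\]
The terms containing $\nabla\phi$ have homogeneity $>h$. In the remaining terms, only the part $-\{\ ,\ \}$ of $\tau$ contributes to $\hat\tau-\tau$ in homogeneity $\leq h$, and the claim follows.
\end{proof}

Each of the conditions (T1)--(T4) is linear and involves torsion components of a single positive homogeneity, once it is split according to the weights of the arguments. So (iii) can be written as $\nu(\tau)=0$ for a bundle map $\nu$ that preserves homogeneity. The following table lists the components of $\nu$ and their targets. The last column lists the summands of $\mathcal U$.
\[
\begin{array}{l|l|l}
\mu|_{S_1} & S_1^* & \phi:S_0\to E\\
\text{trace-free part of }\tau_E|_{E\times\cS} & \cS^*\otimes\fr{sl}(E) & A^E|_{\cS}\\
B_{jl},\ j\leq l<k & \Hom(S_j,S_{l+1}) & \phi:S_j\to S_{l+1}\\
\tau_E|_{E\times E},\ (\tr_W\Delta^{k-1}\beta)_0 & (\Lambda^2E^*\otimes E)\oplus(S^2E^*\otimes E)_0 & A^E|_E\\
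\Delta^k\beta & E^*\otimes\fr{gl}(W) & A^W|_E\\
\text{(T3)} & S_j^*\otimes\fr{gl}(W),\ j\geq1 & A^W|_{S_j}\\
\text{(T4)} & S_0^*\otimes\fr{gl}(W) & A^W|_{S_0}
\end{array}
\]
The subscript $0$ in the fourth row denotes the trace-free part. This part suffices, because $\tr_W\Delta^{k-1}\beta$ is trace-free whenever $\Delta^k\beta=0$.

\begin{proposition}\label{prop:alg}
The map $\nu\circ\delta$ is an isomorphism from $\mathcal U$ onto the target of $\nu$. Its component $\mu|_{S_1}$ vanishes on $(\phi,A)$ if and only if the component $\psi:S_0\to E$ of $\phi$ is zero.
\end{proposition}
\begin{proof}
In each row of the table, the last two entries have the same rank. In the fourth row this rank is $m^3-m$. So it suffices to prove injectivity. Put $T:=\delta(\phi,A)$, and form $\mu$, $B_{jl}$ and $\beta$ from $T$. Write $\phi=\psi+\phi'$ with $\phi':\cS\to\cS$, extending $\psi$ by zero. For $\xi,\xi'\in E$ and $w\in\cS$, the components of $T$ in $E$ and $\cS$ are
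\begin{gather*}
T_E(\xi,w)=\psi(\partial_\xi w)-A^E(w)\xi,\qquad T_E(\xi,\xi')=A^E(\xi)\xi'-A^E(\xi')\xi,\\
T_{\cS}(\xi,w)=A(\xi)w-\partial_\xi(\phi'w)+\phi'(\partial_\xi w).
\end{gather*}
Since $A^E$ is trace-free, $m\mu(x^iz)=x^i(\psi(z))$ for $z\in S_0$. This proves the second claim.

Now assume $\nu(T)=0$. Then $\psi=0$, and (T1) gives $A^E|_{\cS}=0$ and hence $\mu=0$. Moreover, $\gamma(\xi,\xi'):=A^E(\xi)\xi'$ is symmetric and trace-free. Consider the operator
\[
K:=A^W(x)-\tfrac12\partial_{\gamma(x,x)}
\]
on $W$-valued polynomials. It raises the degree by one, and
\[
\partial_\xi(Kw)-K(\partial_\xi w)=A^W(\xi)w-\partial_{\gamma(\xi,x)}w=A(\xi)w.
\]
So for $\chi:=\phi'-K:\cS\to\cS\oplus S_{k+1}$ we have $T_{\cS}(\xi,w)=\chi(\partial_\xi w)-\partial_\xi(\chi w)$. Let $\chi_{j,l}:S_j\to S_l$ be the components of $\chi$, and put $\chi_{-1,l}=0$. Euler's identity gives
\[
B_{jl}(w)=x^i\chi_{j-1,l}(\partial_iw)-(l+1)\chi_{j,l+1}(w).
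\]
By induction on $j$, the first part of (T2) implies that $\chi$ vanishes on $S_j$ for all $j<k$. On $S_k$ we have $\chi=-K$, so $B_{kk}=(k+1)K$. With $q:=y(x)$, this means
\[
\tfrac1{k+1}\beta=q^kA^W(x)-\tfrac k2q^{k-1}y(\gamma(x,x))\id_W.
\]
Both $A^W(x)$ and $y(\gamma(x,x))$ are annihilated by $\Delta$. If $f$ has total degree $d$ and $\Delta f=0$, then $\Delta(q^rf)=r(m+d+r-1)q^{r-1}f$. Hence $\Delta^k\beta$ is a non-zero multiple of $A^W(x)$, which shows $A^W|_E=0$. Then $\tr_W\Delta^{k-1}\beta$ is a non-zero multiple of $y(\gamma(x,x))$, which shows $\gamma=0$. Thus $K=0$ and $\phi=0$.

For $w\in S_j$ with $j\geq1$ and $z,z'\in S_0$, we are left with $T_0(w,z)=A^W(w)z$ and $\partial_iT_1(x^iz,z')=-mA^W(z')z$. So (T3) and (T4) imply $A^W|_{\cS}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\nu\circ\delta$ preserves homogeneity, it is bijective in each homogeneity. Start with any adapted pair, and suppose that $\nu(\tau)$ vanishes in homogeneities $<h$. There is a unique smooth section $(\phi,A)$ of homogeneity $h$ such that $-\nu\delta(\phi,A)$ is the component of $\nu(\tau)$ of homogeneity $h$. By Proposition \ref{prop:change}, the pair modified by $(\phi,A)$ satisfies $\nu(\tau)=0$ in homogeneities $\leq h$. Finitely many such steps prove existence.

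If two distinct adapted pairs satisfied (iii), the lowest non-zero homogeneous component of their difference would lie in the kernel of $\nu\circ\delta$. This proves uniqueness.
\end{proof}

\section{Distinguished scales}\label{3}

For a path geometry, the splitting extends a section of $E^*$ to a one-form, and the scale is distinguished if this form is closed, see Section 3 of \cite{CG}. In our setting, the splitting extends $\Omega_0$ to an $m$-form $\Omega$ with kernel $\cN$. We first compute when such a form is closed.

\subsection{Closed decomposable forms}
The following statement will be used again in Section \ref{4}.

\begin{proposition}\label{prop:closed}
Let $TM=E\oplus\cN$ be a decomposition that is parallel for a connection $\nabla$ with torsion $\tau$, where $E$ has rank $m$. Let $\Omega$ be a nowhere vanishing $m$-form with kernel $\cN$. Then $d\Omega=0$ if and only if $\tau(\cN,\cN)\subset\cN$ and
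\[
\nabla_X\Omega=-\tr\big(\tau_E(X,\ )|_E\big)\,\Omega\qquad\text{for all }X\in\cN.
\]
\end{proposition}
\begin{proof}
Since $d\Omega$ has degree $m+1$, it vanishes if and only if $i_Xd\Omega=\mathcal L_X\Omega$ vanishes for all $X\in\Gamma(\cN)$. For such $X$, we have $\nabla_YX\in\Gamma(\cN)$ for every $Y$. Hence
\[
(\mathcal L_X\Omega)(Y_1,\dots,Y_m)=(\nabla_X\Omega)(Y_1,\dots,Y_m)+\textstyle\sum_i\Omega(Y_1,\dots,\tau(X,Y_i),\dots,Y_m).
\]
Taking all $Y_i$ in $E$ gives the second condition. Taking exactly one of them in $\cN$ gives the first. In all other cases the right hand side is zero.
\end{proof}

\subsection{Application to Weyl structures}

\begin{definition}\label{def:dist}
A scale $\Omega_0$ is \emph{distinguished} if the form $\Omega$ determined by its Weyl structure is closed.
\end{definition}

Our second main result describes these scales. We denote the curvature of $\nabla$ by $R$.

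\begin{theorem}\label{thm:dist}
Consider a generalized system of any type $(m,n,k)$.

(1) For a scale $\Omega_0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Omega_0$ is distinguished.
\item[(b)] All values of the torsion lie in $\cN$.
\item[(c)] Locally, $\Omega_0=(dt^1\wedge\dots\wedge dt^m)|_E$ for functions $t^i$ with $dt^i|_F=0$.
\end{itemize}

(2) Distinguished scales exist locally around each point if and only if $F$ is involutive.

(3) For a distinguished scale, $R(\cN,\cN)$ acts trivially on $E$, $R(F,F)=0$, and
\begin{equation}\label{ric}
R(e_i,x^iz)z'=-m\,\tau_0(z,z')\qquad\text{for }z,z'\in W_0.
\end{equation}
If $k=1$, then both sides of \eqref{ric} vanish, and $\tau(V,V)=0$.
\end{theorem}
\begin{proof}
(1) For any adapted pair, $\nabla\Omega=0$. So by Proposition \ref{prop:closed}, $d\Omega=0$ if and only if $\tau_E(\cN,\cN)=0$ and $\mu=0$. Together with (T1), this shows that (a) and (b) are equivalent.

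If $d\Omega=0$, then $\cN$ is involutive and $\Omega$ is locally the pullback of a volume form on a leaf space of $\cN$. Unimodular coordinates on that space give (c).

Conversely, assume (c) and put $\Omega':=dt^1\wedge\dots\wedge dt^m$. Its kernel is a complement to $E$ that contains $F$. So we can start the induction in the proof of Theorem \ref{thm:main} from an adapted pair with $\cN=\ker\Omega'$. Every such pair has $\Omega=\Omega'$ and hence $\mu=0$. By the second claim of Proposition \ref{prop:alg}, the next modification has $\psi=0$, so it does not change $\cN$. Therefore the Weyl structure has $\Omega=\Omega'$, and (a) holds.

(2) Suppose that $F$ is involutive. Since $E\cap F=0$, there locally are first integrals $t^1,\dots,t^m$ of $F$ whose differentials are independent on $E$, and (c) applies. Conversely, on the domain of a distinguished scale we have $[F,F]\subset C_1\cap\cN=F$.

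(3) Take functions $t^i$ with $\Omega=dt^1\wedge\dots\wedge dt^m$. Complete them by functions $u^1,\dots,u^n$ to a full set of first integrals of $F$. Let $e_i\in\Gamma(E)$ be dual to the $dt^i$, and let $z_a\in\Gamma(W_0)$ be dual to the $du^a$. Put $\eta^i_a:=x^iz_a\in\Gamma(W_1)$ and $u^a_i:=e_i(u^a)$.

For $X\in\Gamma(\cN)$, the bracket $[X,e_i]$ annihilates the $t^j$, so it lies in $\cN$. Thus (b) gives $\nabla_Xe_i=0$. For $X\in\Gamma(F)$, we similarly have $[X,z_a]\in\Gamma(F)$, so (T3) gives $\nabla_Xz_a=0$. Since $\cN$ and $F$ are involutive, the first two claims follow.

Next, write $\nabla_{e_i}z_a=\Gamma^b_{ia}z_b$ and $\nabla_{z_c}z_a=\Lambda^b_{ca}z_b$. If $X\in\Gamma(F)$ or $X=z_a$, then the $W_0$-component of $[e_i,X]$ is $-X(u^b_i)z_b$. This has two consequences. First, the $W_1$-component of $X\in\Gamma(F)$ is
\begin{equation}\label{comp}
X_1=-X(u^b_i)\,\eta^i_b,\qquad\text{and in particular}\qquad \eta^j_a(u^b_i)=-\delta^j_i\delta^b_a.
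\end{equation}
Second, $B_{00}=0$ means that $\tau_0(E,W_0)=0$, so $z_a(u^b_i)=-\Gamma^b_{ia}$. Applying \eqref{comp} to $[\eta^j_a,z_c]$, we obtain
\[
\tau_1(\eta^j_a,z_c)=-\Lambda^b_{ca}\eta^j_b-\eta^j_a(\Gamma^b_{ic})\,\eta^i_b.
\]
As $\mu=0$, condition (T4) becomes
\begin{equation}\label{Lambda}
m\Lambda^b_{ca}=-\eta^i_a(\Gamma^b_{ic}).
\end{equation}
Summing over $i$, we have $[e_i,\eta^i_a]\equiv mz_a$ modulo $F$. Hence
\[
R(e_i,\eta^i_a)z_c=-\big(\eta^i_a(\Gamma^b_{ic})+m\Lambda^b_{ac}\big)z_b=-m(\Lambda^b_{ac}-\Lambda^b_{ca})z_b.
\]
Since $[z_a,z_c]\in\Gamma(F)$, this is \eqref{ric}.

Finally, let $k=1$. By \eqref{comp}, the functions $t^i,u^a,u^a_i$ are local coordinates and $\eta^i_a=-\partial/\partial u^a_i$. These fields commute and are parallel along $V$, so $\tau(V,V)=0$. Put $f^a_{il}:=e_i(u^a_l)$, which is symmetric in $i$ and $l$ because $[e_i,e_l]\in\Gamma(C_1\cap\cN)=\Gamma(V)$. Write $\nabla_{e_i}e_l=\gamma^j_{il}e_j$. The coefficients $\gamma^j_{il}$ are symmetric by (T1) and trace-free by (i). Applying \eqref{comp} to $[e_i,\eta^j_a]-\delta^j_iz_a$ gives
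\[
\tau_1(e_i,\eta^j_a)=\Big(\delta^j_l\Gamma^b_{ia}+\delta^j_i\Gamma^b_{la}-\delta^b_a\gamma^j_{il}+\frac{\partial f^b_{il}}{\partial u^a_j}\Big)\eta^l_b.
\]
The bracket is symmetric in $i$ and $l$, so $\Delta\beta=0$ says that its contraction over $j$ and $l$ vanishes. Together with \eqref{Lambda}, this yields
\begin{equation}\label{explicit}
\Gamma^b_{ia}=-\frac1{m+1}\frac{\partial f^b_{ij}}{\partial u^a_j},\qquad \Lambda^b_{ca}=-\frac1{m(m+1)}\frac{\partial^2f^b_{ij}}{\partial u^a_i\partial u^c_j}.
\end{equation}
So $\Lambda^b_{ca}$ is symmetric in $a$ and $c$, and $\tau_0(W_0,W_0)=0$.
\end{proof}

\begin{remark}
(1) For $m=k=1$, conditions (b), (T3) and (T4) give $\tau(V,W_0)=0$, and part (3) gives $R(H,H)=0$. So the theorem contains Theorem 3.4 of \cite{CG}. In this case, \eqref{explicit} describes the connection of \cite{MP}. For general $m$, formulae of this kind go back to \cite{Douglas}.

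(2) For a second order system \eqref{pde}, a scale has the form $\Omega_0=L\,(dt^1\wedge\dots\wedge dt^m)|_E$, so it is a nowhere vanishing first order Lagrangian. The condition $\mu|_{W_1}=0$ says that $\mathcal L_X\Omega$ vanishes on $E$ for $X\in\Gamma(V)$. It gives
\[
\Omega=L\bigwedge_{i=1}^m\Big(dt^i+\frac1L\frac{\partial L}{\partial u^a_i}(du^a-u^a_jdt^j)\Big),
\]
which is the form of Carath\'eodory \cite{Cara}.
\end{remark}

\section{Other parabolic geometries}\label{4}

Definition \ref{def:dist} has a counterpart for the Weyl structures of the general theory. We now determine when it applies in degree one, and we prove existence in three families of types.

\subsection{Scales and decomposable forms}
Let $\fr g$ be a split real simple Lie algebra of rank $\ell$. Let $G$ be a Lie group with Lie algebra $\fr g$ that acts on the complexification by inner automorphisms. Let $P\subset G$ be the parabolic subgroup given by a set $\Sigma_P$ of simple roots, with grading $\fr g=\fr g_-\oplus\fr g_0\oplus\fr p_+$. Consider a parabolic geometry $(\cG\to M,\omega)$ of type $(G,P)$ with curvature function $\kappa$.

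We recall some facts from Sections 5.1 and 5.2 of \cite{Book}. A Weyl structure is a $G_0$-equivariant section $\sigma$ of $\cG\to\cG_0:=\cG/P_+$. Any other one has the form $\sigma g$ for an equivariant function $g:\cG_0\to P_+$. The three components of $\sigma^*\omega$ are an identification $TM\cong\cG_0\times_{G_0}\fr g_-$, a connection $\nabla$, and the Schouten tensor $\Rho$. The torsion and curvature of $\nabla$ are the components in $\fr g_-$ and $\fr g_0$ of
\begin{equation}\label{str}
\kappa(X,Y)-[X,Y]-[\Rho X,Y]-[X,\Rho Y],\qquad X,Y\in\fr g_-.
\end{equation}
A line bundle associated to a character $\lambda$ of $\fr g_0$ is a bundle of scales if $\lambda$ is not orthogonal to any root of $\fr p_+$. Each nowhere vanishing section of such a bundle is parallel for exactly one Weyl structure.

Let $\fr g_-=\fr e\oplus\fr n$ be a decomposition into non-zero $\fr g_0$-invariant subalgebras, and put $m:=\dim\fr e$. The line bundle $\mathcal B:=\cG_0\times_{G_0}\Lambda^m\fr e^*$ corresponds to the sum $\lambda$ of the roots $\beta$ with $\fr g_{-\beta}\subset\fr e$. Any Weyl structure gives a decomposition $TM=E\oplus\cN$. Thus it identifies sections of $\mathcal B$ with $m$-forms that vanish upon insertion of $\cN$.

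\begin{definition}\label{def:par}
The decomposition $\fr g_-=\fr e\oplus\fr n$ is \emph{admissible} if $\mathcal B$ is a bundle of scales. In this case, a scale $\Omega_0\in\Gamma(\mathcal B)$ is \emph{distinguished} if the $m$-form $\Omega$ obtained from it via its own Weyl structure is closed.
\end{definition}

The relation to BGG sequences found in \cite{CG} persists in this setting. Since $\fr e$ and $\fr n$ are subalgebras, $\Lambda^m\fr e^*$ is a harmonic component of $\Lambda^m\fr p_+$ by Kostant's theorem \cite{Kostant}. So $\mathcal B$ occurs in degree $m$ of the BGG sequence obtained from the de Rham complex, see \cite{CSS,Rel}, and $\partial^*\Omega=0$. If $d\Omega=0$, then $\Omega$ is the image of $\Omega_0$ under the splitting operator, and $\Omega_0$ lies in the kernel of the BGG operator.

\begin{proposition}\label{prop:one}
Up to a diagram automorphism, the only admissible decompositions with $m=1$ are those of path geometries. That is, $\fr g=\fr{sl}(\ell+1,\mathbb R)$, $\Sigma_P=\{\alpha_1,\alpha_2\}$ and $\fr e=\fr g_{-\alpha_1}$.
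\end{proposition}
\begin{proof}
Since $\fr g_{-1}$ generates $\fr g_-$, it is not contained in $\fr n$. So $\fr e$ is a one-dimensional submodule of $\fr g_{-1}$, and hence $\fr e=\fr g_{-\alpha}$ for some $\alpha\in\Sigma_P$ that is orthogonal to all roots of $\fr g_0$. In particular, all neighbors of $\alpha$ lie in $\Sigma_P$, and there is at least one because $\fr n\neq0$. Admissibility says that the roots orthogonal to $\alpha$ are exactly the roots of $\fr g_0$. These span a space of dimension $\ell-|\Sigma_P|\leq\ell-2$.

Outside of type $A$, the highest root is orthogonal to all simple roots but one. So the roots orthogonal to a long root span a hyperplane. Passing to the dual root system gives the same for short roots. Hence $\fr g$ is of type $A$. There the roots orthogonal to $\alpha$ span a space of dimension $\ell-2$. Thus $|\Sigma_P|=2$, and $\alpha$ is an end node. The converse is the case $s=2$ of family (A) in Proposition \ref{prop:adm} below.
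\end{proof}

\subsection{Three families}
Let $Q\supset P$ be the parabolic subgroup given by $\Sigma_Q\subset\Sigma_P$. Denote its grading by $\fr g=\bigoplus\fr q_i$ and the associated filtration by $\fr q^i$, so that $\fr q^0=\fr q$ and $\fr q^1=\fr q_+$. Put $\fr v:=\fr g_-\cap\fr q_0$, and let $V\subset TM$ be the distribution defined by $\fr q/\fr p$. We consider the following data, which include a subspace $\fr l\subset\fr q_{-1}$.
\begin{itemize}
\item[(A)] $\fr g=\fr{sl}(\ell+1,\mathbb R)$, $\Sigma_Q=\{\alpha_1\}$ and $\Sigma_P=\{\alpha_1,\alpha_s\}$ with $2\leq s\leq\ell$. The roots of $\fr l$ are $\epsilon_j-\epsilon_1$ for $j>s$.
\item[(C)] $\fr g=\fr{sp}(2\ell,\mathbb R)$, $\Sigma_Q=\{\alpha_1\}$ and $\Sigma_P=\{\alpha_1,\alpha_s\}$ with $2\leq s\leq\ell$. The roots of $\fr l$ are $-\epsilon_1-\epsilon_j$ for $2\leq j\leq s$.
\item[(L)] $\fr g$ is arbitrary, and some $\alpha\in\Sigma_Q$ has a neighbor outside of $\Sigma_Q$. Let $\gamma$ be the $\fr q_0$-dominant root in the orbit of $\alpha$ under the Weyl group of $\fr q_0$. Put $\fr l:=\fr g_{-\gamma}$, and obtain $\Sigma_P$ by adding to $\Sigma_Q$ the simple roots of $\fr q_0$ that are not orthogonal to $\gamma$.
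\end{itemize}
In each case, $\fr l$ is abelian and its stabilizer in $\fr q_0$ is $\fr v\oplus\fr g_0$. We put $\fr n:=\fr v\oplus\fr l$ and let $\fr e$ be the sum of the remaining root spaces in $\fr g_-$. Both are $\fr g_0$-invariant subalgebras.

Regular normal geometries in family (A) correspond to generalized systems of type $(s-1,\ell-s+1,1)$. For $s=2$, family (C) is the type of contact path geometries \cite{Fox}, and for $\ell=2$ it describes third order ODE up to contact transformations. Family (L) applies to every maximal parabolic $Q$ if $\ell\geq2$. It contains the bundle of null lines of a conformal structure of split signature and the projectivization of a $(2,3,5)$-distribution.

\begin{proposition}\label{prop:adm}
The decompositions in (A), (C) and (L) are admissible.
\end{proposition}
\begin{proof}
We show that $\lambda$ pairs positively with the roots of $\fr q_+$ and negatively with those of $\fr q_0\cap\fr p_+$. In (A) and (C), we have $\lambda=c\epsilon_1-\epsilon_2-\dots-\epsilon_s$ with $c=s-1$ and $c=2\ell-s+1$, respectively, and both statements are immediate.

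In (L), we have $\lambda=\varrho-\gamma$, where $\varrho$ is the sum of the roots of $\fr q_+$. As $\varrho$ is orthogonal to the roots of $\fr q_0$, the second statement follows from the definition of $\Sigma_P$. The sum of all positive roots pairs to $2$ with each simple coroot. Subtracting the positive roots of $\fr q_0$, we get $\langle\varrho,\alpha_i^\vee\rangle\geq2$ for $\alpha_i\in\Sigma_Q$, and $\langle\varrho,\alpha^\vee\rangle\geq3$. So $\varrho-\alpha$ is dominant and pairs positively with each element of $\Sigma_Q$, hence with each root of $\fr q_+$. The Weyl group of $\fr q_0$ permutes these roots, and one of its elements maps $\varrho-\alpha$ to $\lambda$.
\end{proof}

We call a geometry of type $(G,P)$ \emph{$Q$-regular} if $\kappa(\fr q^i,\fr q^j)\subset\fr q^{i+j+1}$ for all $i,j\leq0$. Equivalently, $\kappa$ has positive degree with respect to the grading $\bigoplus\fr q_i$. Closely related torsion conditions appear in \cite{CGW}. The identity
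\begin{equation}\label{bracket}
\omega([\omega^{-1}X,\omega^{-1}Y])=[X,Y]-\kappa(X,Y)
\end{equation}
shows that $V$ is involutive if and only if $\kappa(\fr q,\fr q)\subset\fr q$. In particular, this holds on $Q$-regular geometries.

\begin{proposition}\label{prop:reg}
The following geometries are $Q$-regular:
\begin{itemize}
\item[(1)] regular normal geometries in family (A) for which $V$ is involutive;
\item[(2)] all regular normal geometries in family (C);
\item[(3)] the correspondence space $\cG/P$ of any regular geometry of type $(G,Q)$.
\end{itemize}
\end{proposition}
\begin{proof}
In (3), $\kappa$ vanishes upon insertion of $\fr q$, so the claim is just regularity of the original geometry.

For (1) and (2), we use Corollary 3.2 of \cite{Cap}, which says the following. Let $\mathbb E\subset\ker\partial^*\subset\Lambda^2\fr p_+\otimes\fr g$ be a $P$-submodule that is preserved by the Kostant Laplacian $\square$. Suppose that $\partial^*(i_\varphi\varphi')\in\mathbb E$ for all $\varphi,\varphi'\in\mathbb E$, where $i_\varphi\varphi'$ is the alternation of $\varphi'(\varphi(X,Y),Z)$. If the harmonic curvature $\kappa_H$ of a regular normal geometry has values in $\mathbb E\cap\ker\square$, then $\kappa$ has values in $\mathbb E$.

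Let $\mathbb E$ be the part of $\ker\partial^*$ of positive $\fr q$-degree. The grading element of $\fr q$ lies in $\fr g_0$, so $\partial^*$ and $\square$ preserve $\fr q$-degrees. These degrees add under insertion. So the hypotheses on $\mathbb E$ hold, and it suffices to show that $\kappa_H$ has positive $\fr q$-degree.

Let $\theta$ be the highest root. By Kostant's theorem, see \cite[Section 3.3]{Book}, each irreducible harmonic component is generated by a product of root vectors $Z_{\alpha_i}\wedge Z_{s_i\alpha_j}\otimes Z_{-w\theta}$. Here $w=s_is_j$ with $i\neq j$, $\alpha_i\in\Sigma_P$, and $\alpha_j$ either lies in $\Sigma_P$ or is a neighbor of $\alpha_i$. The weight of this vector is $-\theta+c_i\alpha_i+c_j\alpha_j$, where $c_r\geq\langle\theta,\alpha_r^\vee\rangle+1$ for $r=i,j$. Its $\fr q$-degree is the coefficient of $\alpha_1$. In both families, $\langle\theta,\alpha_1^\vee\rangle$ equals the coefficient of $\alpha_1$ in $\theta$. So the $\fr q$-degree is positive if $1\in\{i,j\}$.

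Otherwise $i=s$ and $j=s\pm1$. In family (A), the component then has $\fr q$-degree $-1$. The part of $\kappa$ of that degree is a map $\Lambda^2\fr v\to\fr q_{-1}$, and it vanishes if $V$ is involutive. In family (C), the three root vectors have $\fr p$-degrees $1$, at most $2$, and at most $-3$. So the component is excluded by regularity.
\end{proof}

\subsection{Existence of distinguished scales}

\begin{theorem}\label{thm:par}
Consider a $Q$-regular geometry in one of the families (A), (C) and (L). Then distinguished scales exist locally around each point. For every distinguished scale, $\Rho$ and $R$ vanish on $V\times V$.

In particular, distinguished scales exist locally on all regular normal geometries in family (C), and on the correspondence spaces of all regular geometries in family (L). On a regular normal geometry in family (A), they exist locally around each point if and only if $V$ is involutive.
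\end{theorem}
\begin{proof}
\emph{Step 1: Near a point $x$, there is a Weyl structure for which $\cN$ is involutive.} Let $N$ be a local leaf space of $V$ near $x$, and let $y_0\in N$ be the image of $x$.

Consider (A) and (C), and let $\mathcal C\subset TM$ correspond to $\fr q^{-1}$. In (A), we have $\mathcal C=TM$. In (C), $Q$-regularity and \eqref{bracket} show that $[V,\mathcal C]\subset\mathcal C$, and that the Levi form on $\mathcal C/V$ corresponds to the bracket $\Lambda^2\fr q_{-1}\to\fr q_{-2}$. So $\mathcal C$ descends to a contact structure on $N$.

Choose any Weyl structure $\sigma$. Then choose a foliation of $N$ near $y_0$ whose tangent space at $y_0$ is the image of $\cN_x$. In (C) this subspace is isotropic, and by Darboux's theorem we can take the leaves to be isotropic submanifolds. Let $\cN'$ be the preimage in $TM$ of the tangent distribution of the foliation. It is involutive.

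The map $Z\mapsto\Ad(\exp Z)\fr l$ is a diffeomorphism from $\fr q_0\cap\fr p_+$ onto the big cell of a Grassmannian. In (A) this is the Grassmannian of all subspaces of $\fr q_{-1}$ of dimension $\dim\fr l$, and in (C) that of the isotropic ones. So near $x$ there is a unique smooth function $Z$ such that $\Ad(\exp Z)\fr l$ represents $\cN'/V$ with respect to $\sigma$. By uniqueness $Z$ is equivariant, and the Weyl structure $\sigma\exp Z$ has $\cN=\cN'$.

In (L), choose a local section $\varsigma$ of the projection from $\cG$ to $N$ such that $\varsigma(y_0)$ lies over $x$. For small $X\in\fr v$, let $\varsigma(y,X)$ be the image of $\varsigma(y)$ under the time one flow of $\omega^{-1}(X)$. Near $(y_0,0)$, this parametrizes the image of a local section of $\cG\to M$, which generates a local Weyl structure. The distribution $\cN$ is the projection of $\omega^{-1}(\fr l+\fr q)$ along this section. We have $[\fr v,\fr l+\fr q]\subset\fr l+\fr q$ and $\kappa(\fr v,\fr l+\fr q)\subset\fr q$. So by \eqref{bracket}, the flows preserve $\omega^{-1}(\fr l+\fr q)$. They also cover the identity of $N$. Hence $\cN$ is the preimage of a line field on $N$, and so it is involutive.

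\emph{Step 2: Construction of the scale.} Let $\sigma$ be as in Step 1, and put $\Omega:=dt^1\wedge\dots\wedge dt^m$ for independent first integrals $t^i$ of $\cN$. Let $\Omega_0\in\Gamma(\mathcal B)$ correspond to $\Omega$ via $\sigma$.

Fix $X\in\fr v$, and view the terms of \eqref{str} as functions of $Y\in\fr e$. The first raises the $\fr q$-degree, the second lowers the $\fr p$-degree, the third raises the $\fr p$-degree, and the fourth lies in $\fr q$. So none of them contributes to the trace on $\fr e$. By Proposition \ref{prop:closed}, $\nabla\Omega_0$ vanishes on $V$.

Let $\sigma g$ be the Weyl structure of the scale $\Omega_0$. Write $g=\exp(Z)g'$ with $Z\in\fr q_0\cap\fr p_+$ and $g'\in Q_+$. The two connections differ by the $\fr g_0$-component of $\Ad(g^{-1})X$, and both annihilate $\Omega_0$ in the directions of $V$. For $X\in\fr v$, we have $\Ad(g^{-1})X\equiv\Ad(\exp(-Z))X$ modulo $\fr q_+$. So $\lambda$ vanishes on the $\fr g_0$-component of $\Ad(\exp(-Z))X$.

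Suppose that $Z\neq0$ at some point, and let $Z_i\in\fr g_i$ be its lowest non-zero component. Let $H_\lambda$ be dual to $\lambda$ under the Killing form. For all $X\in\fr v\cap\fr g_{-i}$, we get
\[
0=\lambda([Z_i,X])=\langle[H_\lambda,Z_i],X\rangle.
\]
Thus $[H_\lambda,Z_i]=0$, which contradicts admissibility. Hence $g$ has values in $Q_+$. This group preserves $\fr l+\fr q=\fr n+\fr p$ and acts unipotently on $\fr g/(\fr n+\fr p)$. Therefore $\sigma g$ associates the same form $\Omega$ to $\Omega_0$ as $\sigma$ does. So $\Omega_0$ is distinguished.

\emph{Step 3: Curvature.} For a distinguished scale, $\tau(\cN,\cN)\subset\cN$. Apply this to \eqref{str} with $X\in\fr v$ and $Y\in\fr l$. The first and last terms lie in $\fr q$, and the second lies in $\fr l$. So $[\Rho X,\fr l]\subset\fr l+\fr q$. This says that the component of $\Rho X$ in $\fr q_0\cap\fr p_+$ stabilizes $\fr l$, and hence it is zero. Thus $\Rho X\in\fr q_+$, which means that $\Rho$ vanishes on $V\times V$. For $X,Y\in\fr v$, all terms of \eqref{str} now lie in $\fr v+\fr q_+$, so $R(X,Y)=0$.

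The remaining existence statements follow from Proposition \ref{prop:reg}. Finally, in family (A) regularity gives $[V,V]\subset E\oplus V$. On the domain of a distinguished scale, we also have $[V,V]\subset\cN$, so $V$ is involutive there.
\end{proof}

\begin{remark}
(1) In family (A), Definitions \ref{def:dist} and \ref{def:par} agree. Indeed, the Weyl structure of $\Omega_0$ for the normal Cartan connection is an adapted pair in the sense of Section \ref{2}. By \eqref{str}, its torsion in homogeneity one is the corresponding component of $\kappa$, which is harmonic. By Kostant's theorem, a harmonic component occurs only once in $\Lambda^*\fr p_+\otimes\fr g$. By Proposition \ref{prop:alg}, the target of $\nu$ in homogeneity one is isomorphic to a $\fr g_0$-submodule of $\fr p_+\otimes\fr g$. So $\nu(\tau)$ vanishes in homogeneity one. The uniqueness argument for Theorem \ref{thm:main} then shows that both Weyl structures have the same splitting and the same derivatives along $E\oplus V$. Outside the case of path geometries, we do not claim that the derivatives along $W_0$ agree.

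(2) Proposition \ref{prop:one} is a complete classification in degree one for split simple $\fr g$. We do not know whether (A), (C) and (L) exhaust the types with local existence in higher degree.
\end{remark}

\end{document}
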